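\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\qed}{~$\Box$}


\begin{document}

\title{Odd 3-Edge-Colorings with Two Prescribed Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloring is \emph{odd} if every color that appears at a vertex appears there an odd number of times.
With two colors, the odd edge-colorings of a graph are the solutions of a linear system, and it has been asked whether three colors admit a comparable description.
We prove that it is NP-complete to decide whether two given adjacent edges have the same color in some odd $3$-edge-coloring, and also whether they have different colors in some such coloring.
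This holds for simple graphs of arbitrarily large minimum degree, even when an odd $3$-edge-coloring is supplied.
It follows that odd $3$-edge-colorability is NP-complete for a graph with one additional hyperedge of size four.
We also prove that it is NP-complete to decide whether a given vertex can be monochromatic.
We do not determine the complexity of odd $3$-edge-colorability when nothing is prescribed.
\end{abstract}

\section{Introduction}

Multigraphs in this paper are finite and loopless, and a \emph{graph} is a multigraph without parallel edges.
Given an edge-coloring, we say that a vertex $v$ \emph{sees} a color $c$ if some edge at $v$ has color $c$.
The number of such edges is the \emph{$c$-degree} of $v$.
The coloring is \emph{odd at $v$} if the $c$-degree of $v$ is odd for every color $c$ that $v$ sees, and it is \emph{odd} if it is odd at every vertex.
The least number of colors in an odd edge-coloring of $G$ is the \emph{odd chromatic index} $\chi'_o(G)$.

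The subject goes back to the following theorem.

\begin{theorem}[Pyber \cite{Pyber}]\label{pyber}
Every graph $G$ satisfies $\chi'_o(G)\le 4$.
If $G$ is connected and has even order, then $\chi'_o(G)\le 3$.
\end{theorem}

Kano, Katona and Varga \cite{KKV} characterized the multigraphs with $\chi'_o\le 2$ and recognized them in polynomial time.
Thus computing $\chi'_o$ for graphs comes down to deciding whether three colors suffice.
Petru\v{s}evski and \v{S}krekovski \cite{PS-survey,PS-sub} asked for the complexity of this problem.
It has been solved for subcubic graphs \cite{APS} and for subdivisions of graphs whose degrees are all odd \cite{PS-sub}.
More recently, high connectivity was shown to make the problem easy.

\begin{theorem}[Kano, Maezawa and Ozeki \cite{KMO}]
Every $4$-connected graph $G$ of odd order satisfies $\chi'_o(G)\le 3$.
\end{theorem}

\begin{theorem}[Park \cite{Park}]
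A $3$-connected graph $G$ satisfies $\chi'_o(G)=4$ if and only if it has a vertex $w$ of degree $4$ such that $G-w$ is bipartite and all other vertices have degree $3$ in $G$.
\end{theorem}

Kano, Maezawa and Ozeki proposed looking for a criterion for three colors similar to the one for two, and suggested approaching it through cuts of order at most $3$.
The direct way to do this is to determine how each side of a cut can be colored along its boundary.
For two colors this is easy, however many edges are prescribed (see Section~\ref{two}).
We show that for three colors it is intractable as soon as two edges are prescribed.

\begin{theorem}\label{main}
Fix a positive integer $d$.
Suppose that we are given a connected graph $G$ of minimum degree at least $d$, an odd $3$-edge-coloring of $G$, and two adjacent edges $e$ and $f$.
Each of the following questions is NP-complete.
\begin{itemize}
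\item[\rm (a)] Does $G$ have an odd $3$-edge-coloring in which $e$ and $f$ have the same color?
\item[\rm (b)] Does $G$ have an odd $3$-edge-coloring in which $e$ and $f$ have different colors?
\end{itemize}
\end{theorem}

Since colors can be permuted, (a) and (b) are the only two ways to precolor two edges, and precoloring one edge imposes no restriction.
Hence Theorem~\ref{main} deals with the smallest proper extension of the recognition problem.
In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no good characterization of odd $3$-edge-colorability can accommodate two precolored edges.

The definition of an odd edge-coloring applies verbatim to hypergraphs.
In that setting we obtain a statement with no precoloring at all.

\begin{corollary}\label{hyper}
Odd $3$-edge-colorability is NP-complete for hypergraphs in which one edge has size $4$ and all other edges have size $2$.
\end{corollary}

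Call a vertex \emph{monochromatic} if it sees exactly one color.
Let $w$ be a vertex of odd degree in a connected graph $G$ such that $G-w$ is connected.
If $G$ has even order, then some odd $3$-edge-coloring makes $w$ monochromatic; this follows from \cite[Proposition 2.6]{Pet}, which is a main tool in \cite{KMO}.
For odd order the situation is different, so even the behavior of a graph at one vertex is hard to determine.

\begin{theorem}\label{vertex}
Given a connected graph $G$ of odd order and a vertex $w$ of odd degree such that $G-w$ is connected, it is NP-complete to decide whether $w$ is monochromatic in some odd $3$-edge-coloring of $G$.
\end{theorem}

These results fall short of the original question: we have not determined the complexity of deciding $\chi'_o(G)\le 3$ for an arbitrary graph $G$.

Section~\ref{two} treats two colors for comparison.
Section~\ref{lemmas} contains the lemmas, and Section~\ref{proofs} contains the proofs of the theorems.
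In Section~\ref{toward} we explain why our reduction does not carry over directly to the unrestricted problem.

\section{Prescribed edges with two colors}\label{two}

The number of colors in Theorem~\ref{main} is best possible.
The following observation is a reformulation of the linear-algebraic approach in \cite{KKV}.

\begin{proposition}
Given a multigraph $G$ and a coloring of any subset of its edges with the colors $1$ and $2$, one can decide in polynomial time whether it extends to an odd $2$-edge-coloring of $G$.
\end{proposition}

\noindent{\em Proof.}
For each edge $g$, let $\xi_g\in\mathbb{F}_2$ equal $1$ if $g$ has color $1$, and $0$ otherwise.
The coloring is odd at a vertex of odd degree if and only if the variables of all incident edges are equal.
It is odd at a vertex of positive even degree if and only if these variables sum to $1$.
Each precolored edge contributes one more linear equation, so Gaussian elimination decides the question.\qed

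\section{Lemmas}\label{lemmas}

From now on the colors are $1$, $2$ and $3$.
Suppose that a coloring is odd at $v$.
Then the number of colors seen by $v$ has the same parity as its degree.
So a vertex of positive even degree sees exactly two colors, and a vertex of odd degree sees one or three.
We use this repeatedly, together with the handshaking lemma applied to a single color class.

\subsection{Lemmas for neutral vertices}

We first use cut-vertices to create vertices that obey a different rule.
Attaching pieces at a cut-vertex to obstruct odd $3$-edge-colorings is an idea of M\'{a}trai \cite{Matrai}.
The piece below and the counting argument for it come from Park \cite[Proposition 5.1]{Park}, who uses them to replace edges.

For $m\ge 1$, let $D_m$ consist of a complete graph on a set $A$ of $2m$ vertices and two nonadjacent vertices $z$ and $z'$, each joined to all of $A$.
We call $z$ the \emph{root} of $D_m$.

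\begin{lemma}\label{lobe}
Let $P$ be a set of two colors.
\begin{itemize}
\item[\rm (i)] $D_m$ has an odd $3$-edge-coloring in which $z$ sees exactly the colors in $P$.
\item[\rm (ii)] Suppose that a $3$-edge-coloring of $D_m$ is odd at every vertex other than $z$, and that $z$ sees no color outside $P$.
Then the $c$-degree of $z$ is odd for both colors $c\in P$.
\end{itemize}
\end{lemma}

\noindent{\em Proof.}
(i) The graph $D_m$ is connected and has even order, so it has an odd $3$-edge-coloring by Theorem~\ref{pyber}.
The root has even degree and therefore sees two colors.
Permute the colors so that these form $P$.

(ii) We claim that some color $c\in P$ is seen by all vertices of $A\cup\{z'\}$.
If a vertex of $A$ is monochromatic, then its color has this property, because that vertex is adjacent to all others, including $z$.
Otherwise every vertex of $A$ sees all three colors, since its degree $2m+1$ is odd.
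As $z'$ sees two colors, it sees a color $c\in P$, and the claim follows.

The $2m+1$ vertices of $A\cup\{z'\}$ have odd $c$-degree, and hence so does $z$.
Since $z$ has even degree, its degree in the other color of $P$ is also odd.\qed

\medskip

A \emph{marked multigraph} is a multigraph $H$ in which some vertices of even degree are declared \emph{neutral}.
A $3$-edge-coloring of $H$ is \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item It is odd at every vertex that is not neutral.
\item Every neutral vertex sees at most two colors, each an even number of times.
\end{itemize}

We obtain a graph $G_m(H)$ from $H$ as follows.
Subdivide every edge once, and declare the new vertices neutral as well.
Then, for every neutral vertex, take a new copy of $D_m$ and identify its root with that vertex.
The two edges arising from an edge of $H$ are called its \emph{halves}.

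\begin{lemma}\label{transfer}
In every odd $3$-edge-coloring of $G_m(H)$, the two halves of each edge of $H$ have the same color, and the resulting coloring of $H$ is admissible.
Conversely, every admissible coloring of $H$ arises in this way.
For fixed $m$, a corresponding coloring of $G_m(H)$ can be found in polynomial time.
\end{lemma}

\noindent{\em Proof.}
Consider an odd $3$-edge-coloring of $G_m(H)$ and a neutral vertex $z$.
Its degree in $G_m(H)$ is positive and even, so it sees exactly two colors, each an odd number of times.
By Lemma~\ref{lobe}(ii), each of these colors appears an odd number of times at $z$ inside the attached copy of $D_m$.
Thus the other edges at $z$ use at most two colors, each an even number of times.
For a subdivision vertex, this says that the two halves have the same color.
It follows that the induced coloring of $H$ is admissible.

Conversely, take an admissible coloring of $H$, and give both halves of each edge the color of that edge.
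For each neutral vertex $z$, choose a set $P$ of two colors containing those already present at $z$, and color the attached copy of $D_m$ by Lemma~\ref{lobe}(i).
Then $z$ sees exactly the colors in $P$, each an odd number of times.
The coloring is clearly odd at all other vertices.\qed

\subsection{A lemma forcing two monochromatic vertices}

The next lemma is the source of rigidity in our construction.
A parity count on five vertices fixes the colors of all edges at two of them, however large their degrees are.

\begin{lemma}\label{rigid}
Let $H$ be a marked multigraph whose non-neutral vertices are $w,x,y,u,v$.
Suppose that $w$ has even degree, that $x,y,u,v$ have odd degree, and that any two of these five vertices are adjacent except for the pair $x,y$.
Then every admissible coloring satisfies the following after a permutation of the colors.
\begin{itemize}
\item $w$ sees exactly the colors $1$ and $2$.
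\item All edges at $x$ have color $1$, and all edges at $y$ have color $2$.
\item Each of $u$ and $v$ sees all three colors.
\end{itemize}
\end{lemma}

\noindent{\em Proof.}
The vertex $w$ sees two colors, which we name $1$ and $2$.
Each of $x,y,u,v$ is adjacent to $w$, so it is monochromatic in color $1$, is monochromatic in color $2$, or sees all three colors.
Let $r_1$, $r_2$ and $r$ be the respective numbers of vertices of these three kinds.

A neutral vertex has even degree in every color.
So the handshaking lemma for color $3$ shows that $r$ is even.
For $c\in\{1,2\}$, the handshaking lemma for color $c$ shows that $1+r+r_c$ is even.
Hence $r_1$ and $r_2$ are odd, and in particular positive.

Two monochromatic vertices of different colors are nonadjacent, so they must be $x$ and $y$.
After exchanging $1$ and $2$ if necessary, $x$ has color $1$ and $y$ has color $2$.
Each of $u$ and $v$ is adjacent to both $x$ and $y$.
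It therefore sees at least two colors, and hence three.\qed

\medskip

We call an admissible coloring \emph{normal} if it has the three properties in Lemma~\ref{rigid}.

\section{Proofs of Theorems}\label{proofs}

All problems under consideration belong to NP, so we only prove hardness.

\subsection{Proof of Theorem~\ref{main}}

\noindent{\em Proof.}
We reduce from 3-SAT.
By Lemma~\ref{rigid}, color $3$ is excluded from all edges at $w$, $x$ and $y$.
We use this to confine color $3$ to a chain of clause gadgets, where it has to select one literal from each clause without selecting two complementary ones.
This last step follows the reduction of Gabow, Maheshwari and Osterweil \cite{GMO} for paths avoiding forbidden pairs.

Let $\Phi$ be a formula with clauses $C_1,\dots,C_n$, each having three literals, with repetitions allowed.
Fix $m\ge 1$ with $2m\ge d$, and put $k=2m+1$.
We construct a marked multigraph $H$ in two versions, one for question (a) and one for question (b).

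The non-neutral vertices of $H$ are $w,x,y,u,v$.
The neutral vertices are the following.
\begin{itemize}
\item Vertices $p_0,p_1,\dots,p_n$.
\item For each clause $C_i$, three \emph{literal vertices}, one for each occurrence of a literal in $C_i$.
\item A vertex $q_{ab}$ for each unordered pair $\{a,b\}$ of literal vertices that represent complementary literals.
\end{itemize}
Put $t=u$ in version (a) and $t=v$ in version (b).
The edges are added in the following order.
\begin{enumerate}
\item Add one edge $uv$, and join each of $u,v$ to each of $x,y$ by $k$ parallel edges.
\item Add the edges $e=up_0$ and $tp_n$.
\item Join each literal vertex of $C_i$ to $p_{i-1}$, $p_i$ and $x$, by one edge each.
\item Join each $q_{ab}$ to $a$, $b$, $x$ and $y$, by one edge each.
\item Join each literal vertex to $w$ by one or two edges, so that its degree becomes even.
\item Join each of $u,v$ to $w$, by two parallel edges in version (a) and by one edge in version (b).
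\item Join each of $x,y$ to $w$ by $k$ or $k+1$ parallel edges, so that its degree becomes odd.
\end{enumerate}
Let $f=uv$ in version (a), and let $f=uw$ in version (b).
In both versions, $e$ and $f$ are incident with $u$.

The vertices $p_0$, $p_n$ and $q_{ab}$ have degree $4$, and the other vertices $p_i$ have degree $6$.
Thus all neutral vertices have even degree.
The degrees of $u$ and $v$ are $2k+5$ and $2k+3$ in version (a), and both are $2k+3$ in version (b).
So $x,y,u,v$ have odd degree, and the handshaking lemma shows that $w$ has even degree.
Hence Lemma~\ref{rigid} applies to $H$.

\medskip\noindent
\textbf{Claim 1.}
{\em Consider a normal coloring of $H$.
In version {\rm (a)}, $e$ and $f$ have the same color if and only if $e$ has color $3$.
In version {\rm (b)}, they have different colors if and only if $e$ has color $3$.}

\medskip
In version (a), the only neighbors of $v$ are $w,x,y,u$.
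Since $v$ sees color $3$ and $w,x,y$ do not, the edge $f=uv$ has color $3$.
This proves the first statement.

In version (b), the edges from $u$ to $x$ and $y$ contribute the odd number $k$ to both the $1$-degree and the $2$-degree of $u$.
The remaining edges at $u$ are $e$, $f$ and $uv$.
Among these three edges, color $3$ must occur an odd number of times, and each of the colors $1$ and $2$ an even number of times.
The edge $f=uw$ does not have color $3$.
Hence exactly one of $e$ and $uv$ has color $3$, and the other has the color of $f$.
This proves the second statement.

\medskip\noindent
\textbf{Claim 2.}
{\em If $e$ has color $3$ in some normal coloring of $H$, then $\Phi$ is satisfiable.}

\medskip
Each vertex $q_{ab}$ receives color $1$ from $x$ and color $2$ from $y$.
It is neutral and has degree $4$, so
\begin{equation}\label{pair}
\text{one of the edges $aq_{ab}$ and $bq_{ab}$ has color $1$, and the other has color $2$.}
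\end{equation}
Consequently, the only edges at a literal vertex of $C_i$ that can have color $3$ are those to $p_{i-1}$ and $p_i$.
Since its $3$-degree is even, either both have color $3$ or neither does.
In the first case we call the literal vertex \emph{selected}.
Let $s_i$ be the number of selected vertices of $C_i$.

The $3$-degree of $p_0$ is $1+s_1$, and the $3$-degree of $p_i$ is $s_i+s_{i+1}$ for $1\le i<n$.
These numbers are even, so every $s_i$ is odd.
In particular, every clause has a selected vertex.

A selected vertex sees color $3$, and it sees color $1$ on its edge to $x$.
Being neutral, it cannot also see color $2$.
By (\ref{pair}), no two selected vertices represent complementary literals.
Thus some truth assignment makes all selected literals true, and this assignment satisfies $\Phi$.

\medskip\noindent
\textbf{Claim 3.}
{\em $H$ has a normal coloring, which can be found in polynomial time.
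If $\Phi$ is satisfiable, then $H$ has a normal coloring in which $e$ has color $3$.}

\medskip
We give the two colorings together.
For the first, select no literal vertex.
For the second, fix a satisfying assignment, and select from each clause $C_i$ one vertex $a_i$ whose literal is true.
In either case, no two selected vertices represent complementary literals.

Assign color $3$ as follows.
\begin{itemize}
\item In the first coloring, give it to $uv$ only.
\item In the second coloring, give it to all edges of the trail
\[
u\,p_0\,a_1\,p_1\,a_2\,\cdots\,a_n\,p_n\,t .
\]
In version (a), give it to $uv$ as well.
\end{itemize}
Next assign color $2$ in three steps.
\begin{itemize}
\item Give it to all edges at $y$.
\item For each $q_{ab}$, choose one of $a,b$ that is not selected, and give color $2$ to the edge joining it to $q_{ab}$.
\item For each literal vertex whose $2$-degree is now odd, give color $2$ to one of its edges to $w$.
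\end{itemize}
All remaining edges receive color $1$.

We check the neutral vertices first.
Each $q_{ab}$ has two edges of color $1$ and two of color $2$.
Each $p_i$ and each selected vertex has $3$-degree $0$ or $2$, and does not see color $2$.
Each unselected literal vertex has even $2$-degree, and does not see color $3$.
All these vertices have even degree, so their $1$-degrees are even too.
Thus the condition holds at every neutral vertex.

The vertices $x$ and $y$ have odd degree and are monochromatic in the colors $1$ and $2$, respectively.
Each of $u$ and $v$ has $2$-degree $k$, and has $3$-degree $1$ or $3$.
Since its degree is odd, its $1$-degree is odd as well.

Finally, $w$ does not see color $3$.
Apart from $w$, the vertices of odd $1$-degree are $x,u,v$, and those of odd $2$-degree are $y,u,v$.
By the handshaking lemma, both the $1$-degree and the $2$-degree of $w$ are odd.
This proves Claim 3.

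\medskip
Now let $G=G_m(H)$, and take as the prescribed edges the halves of $e$ and $f$ that are incident with $u$.
The graph $G$ is connected.
Every vertex in a copy of $D_m$ has degree at least $2m$, and each of $w,x,y,u,v$ has degree at least $k$.
So $G$ has minimum degree at least $d$.
By Claim 3 and Lemma~\ref{transfer}, we can construct $G$ and one of its odd $3$-edge-colorings in polynomial time.

Permuting colors does not affect whether two edges have the same color.
Therefore Lemmas~\ref{transfer} and~\ref{rigid} and Claim 1 show that the relevant question has a positive answer if and only if $e$ has color $3$ in some normal coloring of $H$.
By Claims 2 and 3, this happens if and only if $\Phi$ is satisfiable.\qed

\subsection{Proof of Corollary~\ref{hyper}}

\noindent{\em Proof.}
Let $G$ be the graph constructed above in version (a).
Let $e'$ be the half of $e$ incident with $p_0$, and let $f'$ be the half of $f$ incident with $v$.
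These two edges have no common end.
Replace them by a single hyperedge consisting of their four ends.

The odd $3$-edge-colorings of the resulting hypergraph correspond exactly to the odd $3$-edge-colorings of $G$ in which $e'$ and $f'$ have the same color.
By Lemma~\ref{transfer} and the preceding proof, such a coloring exists if and only if $\Phi$ is satisfiable.\qed

\subsection{Proof of Theorem~\ref{vertex}}

\noindent{\em Proof.}
Holyer \cite{Holyer} proved that it is NP-complete to decide whether a connected cubic graph $F$ has a proper $3$-edge-coloring.
Given $F$, form a multigraph $H$ with no neutral vertices by adding three vertices $w$, $x$ and $s$.
Join every vertex of $F$ to $w$ by two parallel edges and to $x$ by two parallel edges, and add the edges $sw$ and $sx$.
The vertices of $F$ have degree $7$, the vertices $w$ and $x$ have odd degree, and $s$ has degree $2$.

Suppose that $H$ has an odd $3$-edge-coloring in which all edges at $w$ have color $1$.
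Then every vertex other than $x$ sees color $1$, and so has odd $1$-degree.
There are $|V(F)|+2$ such vertices, which is an even number.
Hence $x$ has even $1$-degree, that is, $x$ does not see color $1$.
As $x$ has odd degree, it is monochromatic, say in color $2$.

Every vertex of $F$ now sees the colors $1$ and $2$, and hence sees all three colors an odd number of times.
Its four edges to $w$ and $x$ contribute an even number to each color.
Therefore its three edges in $F$ have distinct colors, and $F$ is properly colored.

Conversely, a proper $3$-edge-coloring of $F$ extends to an odd $3$-edge-coloring of $H$: give color $1$ to all edges at $w$ and color $2$ to all edges at $x$.

Let $G=G_1(H)$.
Both $G$ and $G-w$ are connected, and $w$ has odd degree in $G$.
The order of $H$ is odd, and each edge of $H$ gives rise to four new vertices, so $G$ has odd order.
By Lemma~\ref{transfer}, $w$ is monochromatic in some odd $3$-edge-coloring of $G$ if and only if $F$ has a proper $3$-edge-coloring.\qed

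\section{Toward the unrestricted problem}\label{toward}

By Theorem~\ref{main}(a), deciding $\chi'_o(G)\le 3$ would be NP-complete if a gadget could tie two edges to the same color.
Such a gadget would cut both edges, and would force the four resulting pendant edges to have a common color.
The following variant of Pyber's argument shows that no such gadget exists.

\begin{proposition}\label{nogadget}
Let $D$ be obtained from a connected multigraph $D_0$ by attaching at least three pendant edges.
Then $D$ has an odd $3$-edge-coloring in which these pendant edges do not all have the same color.
\end{proposition}

\noindent{\em Proof.}
Let $T$ be the set of vertices of $D_0$ that have even degree in $D$.
Choose a set $B$ of one or two of the attached edges such that $|B|\equiv|T|\pmod 2$.
A spanning tree of $D_0$ contains a subgraph with any prescribed even set of odd-degree vertices.
Hence we can add edges of this tree to $B$ to obtain a forest $J$ in which the vertices of $D_0$ of odd degree are exactly those of $T$.

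Give color $3$ to all edges outside $J$.
Every vertex of $D_0$ then has odd $3$-degree.
Every forest is odd $2$-edge-colorable \cite{Pyber}, so we can color $J$ oddly with the colors $1$ and $2$.
The resulting coloring of $D$ is odd.
The edges of $B$ do not have color $3$, while at least one other attached edge does.\qed

\medskip

A gadget whose pendant edges meet two different components cannot work either, because the colors in one component can be permuted independently.

So the hardness proved here is compatible with a polynomial-time algorithm for the unrestricted problem.
Unless $\mathrm{P}=\mathrm{NP}$, however, such an algorithm cannot work by computing all boundary colorings of an arbitrary piece, even when the boundary is a single vertex.
It must use the fact that only some boundary conditions can be imposed by the rest of a graph.
We expect that this can be done, but we have no proof.

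\begin{conjecture}
There is a polynomial-time algorithm that decides whether a given graph $G$ satisfies $\chi'_o(G)\le 3$.
\end{conjecture}

\end{document}
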